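\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\natinf}{\nat\cup\{\infty\}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sem}{\mathcal{S}}
\newcommand{\Stime}{\mathcal{S}_{\mathrm{time}}}
\newcommand{\until}{\mathbin{\mathcal{U}}}

\begin{document}

\title{A Short Correctness Proof for the Timer Reduction via Exact Timers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Timer Reduction via Exact Timers}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lotan, Elad, Padon and Shoham that a
transition system satisfies a first-order temporal property if and only if its
product with the timer system of the negated property terminates. The original
proof establishes the two directions separately, and follows the trace twice for
each temporal operator. We instead show that, over any infinite sequence of
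states, the constraints on the timers have exactly one solution. The only
argument that follows the trace involves no logic: a sequence that counts down is
determined by its zeros. Given this fact, each timer axiom is a clause in the
definition of satisfaction, and both directions follow together. The proof applies
to the unmodified construction over arbitrary domains. It also shows that the
infinite traces of the product are in bijection with the counterexamples to the
property, and that the tableau expansion rules in the construction are redundant.
\end{abstract}

\section{Introduction}
\label{sec:intro}

First-Order Linear Temporal Logic (FO-LTL) is a common language for the safety
and liveness requirements of infinite-state systems. To verify such a requirement
deductively, one usually translates it into a problem of a more basic kind.
Tableaux and automata translate it into fair
termination~\cite{vardi,prophecy}, and liveness-to-safety transformations go on
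to an invariance problem, at the price of completeness~\cite{l2s,prophecy}.

Lotan, Elad, Padon and Shoham~\cite{timers} recently gave a translation into
plain termination. For each subformula $\psi$ of the negated property, they add to
the system a \emph{timer} $t_\psi$ with values in $\natinf$, which is meant to
announce how long it will take until $\psi$ holds. Their main
theorem~\cite[Thm.~1]{timers} says that the original system satisfies the property
exactly when the system with timers has no infinite trace. Termination can then be
established by a ranking argument~\cite{timers,implicit}.

The proof in~\cite{timers} rests on two lemmas. The first shows, by induction on
formulas, that $t_\psi$ is zero precisely when $\psi$ holds. The axioms for
$\lozenge$ and $\square$ compare timers with $\infty$, about which this induction
hypothesis says nothing. Each of the two operators therefore needs two arguments
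that move along the trace, one per implication. The second lemma starts afresh: it
gives the timers their intended values and checks the constraints, again operator
by operator.

Our goal is to remove these four arguments and the duplication between the two
lemmas. We do so by changing the induction hypothesis. Call a timer \emph{exact}
if it always equals the distance to the first position, from the current one on,
at which its formula holds. An exact timer $t_\rho$ answers two questions: it is
zero iff $\rho$ holds now, and it is finite iff $\rho$ holds now or later. These
are the only questions that the axioms ask. Hence, once the timers of smaller
formulas are exact, the axiom for $\psi$ says that $t_\psi$ vanishes where $\psi$
holds and nowhere else, and this takes no more work for a temporal operator than
for a conjunction. There is only one way to count down to a given set of zeros, so
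the constraints on $t_\psi$ are \emph{equivalent} to its exactness. This one
equivalence gives both soundness and completeness.

Exact timers already appear in~\cite{timers}, as the witness in the second lemma
and in a remark that follows it. What we add is to derive the whole theorem from
them.

\paragraph{Contributions.}
\begin{itemize}
\item We prove the theorem of~\cite{timers} in full generality from one
  elementary fact about sequences and one inspection of the axioms. No external
  result is used.
\item We obtain a bijection between the infinite traces of the product and the
  counterexamples to the property, and we show that the expansion rules for
  $\lozenge$ and $\square$ can be deleted.
\item We show that the same argument covers the variants proposed
  in~\cite{timers}, including the operators `next' and `until'.
\end{itemize}
Section~\ref{sec:example} illustrates the argument, and
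Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:timers} recalls the
construction and states the lemmas and the theorem. Section~\ref{sec:related}
compares with earlier work. The complete proof is in
Appendix~\ref{app:proofs}, and the variants are in Appendix~\ref{app:variants}.

\section{Running Example}
\label{sec:example}

Let $p$ mean that a given thread is scheduled, and let
$\varphi=\square\lozenge p$. Consider a trace in which $p$ holds at positions $2$
and $4$ only, so that $\varphi$ fails. The system with timers must extend this
trace by five rows of numbers. In each row, a positive finite entry is followed by
its predecessor, and $\infty$ is followed by $\infty$. In addition, each row has an
axiom that says where its zeros are.
\[
\setlength{\arraycolsep}{5pt}
\begin{array}{l|l|cccccccc}
\text{timer} & \text{is zero iff} & 0&1&2&3&4&5&6&\cdots\\ \hline
t_p & p & 2&1&0&1&0&\infty&\infty&\cdots\\
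t_{\lozenge p} & t_p<\infty & 0&0&0&0&0&\infty&\infty&\cdots\\
t_{\neg\lozenge p} & t_{\lozenge p}\neq0 & 5&4&3&2&1&0&0&\cdots\\
t_{\square\lozenge p} & t_{\neg\lozenge p}=\infty
  &\infty&\infty&\infty&\infty&\infty&\infty&\infty&\cdots\\
t_{\neg\square\lozenge p} & t_{\square\lozenge p}\neq0 & 0&0&0&0&0&0&0&\cdots
\end{array}
\]
No entry involves a choice. The trace fixes the zeros of the first row, and the
zeros fix the rest of that row. For instance, a finite entry at position $5$ would
produce a third zero. The first row then fixes the zeros of the second, and so on.
The last row starts with $0$, which is the initial condition of the system with
timers. Thus the counterexample extends, in exactly one way, to an infinite trace
of that system. The general proof fills in such a table row by row.

\section{Preliminaries}
\label{sec:prelims}

\paragraph{First-Order Logic.}
Signatures $\Sigma$ are many-sorted and equality is available. Domains may have any
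cardinality. An assignment $v$ gives each variable a value of its sort. We write
$s|_\Sigma$ for the reduct of a structure $s$ to $\Sigma$, and apply this notation
to sequences elementwise. For structures $s,s'$ with a common domain,
$s,s'\models\tau$ means that $\tau$ is true when its unprimed symbols are read in
$s$ and its primed symbols in $s'$.

\paragraph{Transition Systems.}
As in~\cite{timers}, a transition system $\T(\Sem)$ consists of a class $\Sem$ of
$\Sigma$-structures and a triple $\T=(\Gamma,\iota,\tau)$ of sentences, of which
only $\tau$ may use primed symbols. We assume nothing about $\Sem$. An
\emph{infinite trace} is a sequence $(s_i)_{i\in\nat}$ of members of $\Sem$ with a
common domain such that $s_0\models\iota$ and, for all $i$, $s_i\models\Gamma$ and
$s_i,s_{i+1}\models\tau$. A system without infinite traces \emph{terminates}.

\paragraph{First-Order Linear Temporal Logic.}
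Formulas are built from first-order atoms by $\neg,\wedge,\vee,\to$, the
quantifiers, $\lozenge$ and $\square$. Let $\pi=(s_i)_{i\in\nat}$ be a sequence of
$\Sigma$-structures with a common domain, and let $\pi^i$ be its suffix starting at
$s_i$. We say that $\psi$ \emph{holds at $i$} (under $v$) if
$\pi^i,v\models\psi$, which is defined as follows. An atom holds at $i$ if it is
true in $s_i$. Connectives and quantifiers have their usual meaning at each
position, with quantifiers ranging over the common domain. The formula
$\lozenge\rho$ holds at $i$ if $\rho$ holds at some $j\ge i$, and $\square\rho$
holds at $i$ if $\rho$ holds at all $j\geq i$. For a closed formula $\varphi$, a
\emph{counterexample} is an infinite trace $\pi$ of $\T(\Sem)$ with
$\pi\models\neg\varphi$. We write $\T(\Sem)\models\varphi$ if there is none.

\section{Timers}
\label{sec:timers}

Section~\ref{sec:system} recalls the timer system and describes all solutions of
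its constraints. Section~\ref{sec:reduction} reads off the correctness of the
reduction.

\subsection{The Timer Transition System}
\label{sec:system}

Fix a closed FO-LTL formula $\varphi$ over $\Sigma$. Let $A(\varphi)$ consist of
the subformulas of $\varphi$, together with $\neg\rho$ for each subformula
$\square\rho$. The signature $\Sigma_\varphi$ adds to $\Sigma$ a new sort of times,
with symbols $\le$, $0$, $\infty$ and $-1$. It also adds a new time-valued function
symbol $t_\psi$ for each $\psi\in A(\varphi)$, with one argument for each free
variable of $\psi$. In formulas, $t_\psi$ stands for this symbol applied to those
variables. The class $\Stime$ consists of the $\Sigma_\varphi$-structures in which
the sort of times is $\natinf$ and its four symbols have their standard meaning.

\begin{definition}[Timer System~\cite{timers}]
\label{def:system}
The system $\T_\varphi(\Stime)$ has
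$\T_\varphi=(\Gamma_\varphi,\iota_\varphi,\tau_\varphi)$, where $\iota_\varphi$ is
$t_\varphi=0$. The sentence $\Gamma_\varphi$ is the conjunction, over
$\psi\in A(\varphi)$, of the universal closures of
\begin{equation}
t_\psi=0\ \leftrightarrow\ \zeta_\psi, \tag{A}
\end{equation}
and $\tau_\varphi$ is the conjunction, over $\psi\in A(\varphi)$, of the universal
closures of
\begin{align}
0<t_\psi<\infty\ &\to\ t'_\psi=t_\psi-1, \tag{D}\\
t_\psi=\infty\ &\to\ t'_\psi=\infty, \tag{P}\\
t_\psi=0\ &\leftrightarrow\ \eta_\psi. \tag{E}
\end{align}
Table~\ref{tab:spec} gives $\zeta_\psi$ and $\eta_\psi$. The expansion rule
\textup{(E)} is present only when $\psi$ is $\lozenge\rho$ or $\square\rho$.
\end{definition}

\begin{table}[t]
\centering
\caption{The formulas $\zeta_\psi$ and $\eta_\psi$ of~\cite{timers}.}
\label{tab:spec}
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{|c|c|c|}
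\hline
$\psi$ & $\zeta_\psi$ & $\eta_\psi$\\ \hline
atomic & $\psi$ & \\
$\neg\rho$ & $t_\rho\neq0$ & \\
$\rho\circ\chi$, \ $\circ\in\{\wedge,\vee,\to\}$ & $(t_\rho=0)\circ(t_\chi=0)$ & \\
$Qy\,\rho$, \ $Q\in\{\forall,\exists\}$ & $Qy\,(t_\rho=0)$ & \\
$\lozenge\rho$ & $t_\rho<\infty$ & $t_\rho=0\vee t'_{\lozenge\rho}=0$\\
$\square\rho$ & $t_{\neg\rho}=\infty$ & $t_\rho=0\wedge t'_{\square\rho}=0$\\
\hline
\end{tabular}
\end{table}

We first look at (D) and (P) alone. Call a sequence $a\colon\nat\to\natinf$ a
\emph{countdown} if it obeys these two rules, that is, if
\[
a(i)=a(i+1)+1\qquad\text{whenever } a(i)\ne0,
\]
where $\infty+1=\infty$. For $Z\subseteq\nat$, define the distance to $Z$ by
\[
d_Z(i)=\min\{k\in\nat\mid i+k\in Z\},\qquad\text{where }\min\emptyset=\infty.
\]
The first lemma is the step that completed each row in
Section~\ref{sec:example}.

\begin{lemma}
\label{lem:countdown}
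For every $Z\subseteq\nat$, the sequence $d_Z$ is the unique countdown whose set of
zeros is $Z$.
\end{lemma}

Now let $\pi$ be an infinite sequence of $\Sigma$-structures with a common domain.
A \emph{timing} of $\pi$ is a sequence $\hat\pi=(\hat s_i)_{i\in\nat}$ in $\Stime$
with $\hat\pi|_\Sigma=\pi$. Thus a timing is just a choice of values for the
timers. We write $t_\psi^v(i)$ for the value of $t_\psi$ in $\hat s_i$ under $v$,
and we put $Z(\psi,v)=\{i\in\nat\mid\pi^i,v\models\psi\}$.

\begin{definition}[Exact Timer]
The timer $t_\psi$ is \emph{exact} in a timing of $\pi$ if
$t^v_\psi=d_{Z(\psi,v)}$ for every assignment $v$. The timing is \emph{exact} if
all its timers are.
\end{definition}

The set $Z(\psi,v)$ depends only on the values of the free variables of $\psi$,
which are the arguments of $t_\psi$. So this equation defines $t_\psi$, and $\pi$
has one and only one exact timing. The second lemma says that this timing is the
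only solution of the constraints.

\begin{lemma}
\label{lem:exact}
A timing of $\pi$ satisfies $\Gamma_\varphi$ in every state and $\tau_\varphi$ in
every step if and only if it is exact.
\end{lemma}

\subsection{The Timer Reduction}
\label{sec:reduction}

For $\T=(\Gamma,\iota,\tau)$, the product $\T(\Sem)\times\T_{\neg\varphi}(\Stime)$
is the system over $\Sigma_{\neg\varphi}$ with specification
$(\Gamma\wedge\Gamma_{\neg\varphi},\ \iota\wedge\iota_{\neg\varphi},\
\tau\wedge\tau_{\neg\varphi})$, whose structures are the members of $\Stime$ with
$\Sigma$-reduct in $\Sem$. Lemma~\ref{lem:exact}, applied to $\neg\varphi$, accounts
for all the constraints on the timers except the initial condition, and that
condition selects the counterexamples. The second sentence of the following
theorem is Theorem~1 of~\cite{timers}.

\begin{theorem}
\label{thm:main}
For every transition system $\T(\Sem)$ and closed FO-LTL formula $\varphi$, the map
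$\hat\pi\mapsto\hat\pi|_\Sigma$ is a bijection from the infinite traces of
$\T(\Sem)\times\T_{\neg\varphi}(\Stime)$ to the counterexamples to $\varphi$ in
$\T(\Sem)$. In particular, $\T(\Sem)\models\varphi$ if and only if
$\T(\Sem)\times\T_{\neg\varphi}(\Stime)$ terminates.
\end{theorem}

\begin{remark}
The proof of Lemma~\ref{lem:exact} derives exactness from (A), (D) and (P) alone.
So the lemma and the theorem remain true if the expansion rules (E) are deleted,
and the last column of Table~\ref{tab:spec} is not needed.
\end{remark}

\begin{remark}
Two variants are proposed in~\cite{timers}. One adds the operators $\bigcirc$ and
$\until$, and the other deletes (P) while keeping (E).
Appendix~\ref{app:variants} shows that the reduction is sound and complete in both
cases.
\end{remark}

\section{Related Work}
\label{sec:related}

We have shown that the timer reduction is correct because its constraints have a
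unique solution over every trace. We now describe where the ingredients come from.

The construction and the theorem are due to~\cite{timers}, which contains the only
other proof we know of. Our exact timing is the ``natural definition'' of timers in
their Lemma~2, and they remark afterwards that every trace of the timer system has
these values. Their proof does not use that remark: its induction tracks only the
zeros and depends on (E). We take exactness as the induction hypothesis and state
the induction step as an equivalence, so that their Lemmas~1 and~2 both become
special cases of our Lemma~\ref{lem:exact}. In return we use (P), which their
induction avoids. The results of~\cite{timers} on implicit rankings are independent
of the reduction, and we do not revisit them.

Counters that remove fairness assumptions go back to the explicit schedulers of Apt
and Olderog~\cite{aptolderog} and the delay variables of Apt, Pnueli and
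Stavi~\cite{aps}. The fairness variables of~\cite{lvr} are the inspiration named
in~\cite{timers}. These counters handle particular fairness assumptions, whereas
timers are attached to arbitrary nested formulas.

Two older ideas are close to our argument. The event-predicting clocks of Alur, Fix
and Henzinger~\cite{eventclocks} measure the time to the next occurrence of an
event, and their values are determined by the input word.
Lemma~\ref{lem:countdown} is an elementary discrete-time form of this fact.
Temporal testers~\cite{testers} and tableaux~\cite{vardi,prophecy} carry the truth
values of subformulas along a trace, and it is standard to show, from the smallest
formulas up, that a fair run must carry the correct values.
Lemma~\ref{lem:exact} follows this pattern with distances in place of truth values,
which is why it needs neither fairness nor expansion rules.

Other recent approaches to temporal verification go through fair
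termination~\cite{moat} or through history variables and fair
cycles~\cite{vigil}. They use different constructions, and their correctness
results do not concern the timer system.

\begin{thebibliography}{99}

\bibitem{eventclocks}
Alur, R., Fix, L., Henzinger, T.A.: A determinizable class of timed automata.
In: CAV 1994. LNCS, vol.~818, pp.~1--13. Springer (1994)

\bibitem{aptolderog}
Apt, K.R., Olderog, E.-R.: Proof rules and transformations dealing with fairness.
Sci. Comput. Program. \textbf{3}, 65--100 (1983)

\bibitem{aps}
Apt, K.R., Pnueli, A., Stavi, J.: Fair termination revisited---with delay.
Theor. Comput. Sci. \textbf{33}, 65--84 (1984)

\bibitem{vigil}
Ke, J., Liang, B., Li, J., Li, G.: Vigil: Scalable deductive liveness verification
for RTL. arXiv:2612.16181 (2026)

\bibitem{moat}
Lommen, N., Rosarius, M.L., Giesl, J.: Verifying LTL for infinite state systems via
termination analysis. arXiv:2606.17693 (2026)

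\bibitem{timers}
Lotan, R., Elad, N., Padon, O., Shoham, S.: Verifying first-order temporal
properties of infinite-state systems via timers and rankings.
arXiv:2601.13325 (2026)

\bibitem{implicit}
Lotan, R., Shoham, S.: Implicit rankings for verifying liveness properties in
first-order logic. In: TACAS 2025. Springer (2025)

\bibitem{l2s}
Padon, O., Hoenicke, J., Losa, G., Podelski, A., Sagiv, M., Shoham, S.: Reducing
liveness to safety in first-order logic. Proc. ACM Program. Lang.
\textbf{2}(POPL), 26:1--26:33 (2018)

\bibitem{prophecy}
Padon, O., Hoenicke, J., McMillan, K.L., Podelski, A., Sagiv, M., Shoham, S.:
Temporal prophecy for proving temporal properties of infinite-state systems.
Formal Methods Syst. Des. \textbf{57}(2), 246--269 (2021)

\bibitem{testers}
Pnueli, A., Zaks, A.: On the merits of temporal testers. In: 25 Years of Model
Checking. LNCS, vol.~5000. Springer (2008)

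\bibitem{vardi}
Vardi, M.Y.: An automata-theoretic approach to linear temporal logic. In: Logics
for Concurrency. LNCS, vol.~1043. Springer (1996)

\bibitem{lvr}
Yao, J., Tao, R., Gu, R., Nieh, J.: Mostly automated verification of liveness
properties for distributed protocols with ranking functions. Proc. ACM Program.
Lang. \textbf{8}(POPL), 1028--1059 (2024)

\end{thebibliography}

\appendix

\section{Proofs}
\label{app:proofs}

\subsubsection{Proof of Lemma~\ref{lem:countdown}}

\begin{proof}
By its definition, $d_Z$ vanishes exactly on $Z$, and $d_Z(i)=d_Z(i+1)+1$ for
$i\notin Z$. Conversely, let $a$ be a countdown with zero set $Z$. From position
$i$ on, it reads $n,n-1,\dots,0$ if $a(i)=n$ is finite, and $\infty,\infty,\dots$
otherwise. In both cases $a(i)=d_Z(i)$. \qed
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:exact}}

\begin{proof}
Fix a timing of $\pi$. Say that $t_\psi$ \emph{obeys its rules} if (A), (D) and (P)
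for $\psi$ hold at all positions under all assignments. We claim:
\begin{quote}
$(*)$\quad If the timers occurring in $\zeta_\psi$ are exact, then $t_\psi$ obeys
its rules if and only if it is exact.
\end{quote}
Indeed, an exact timer $t_\rho$ is zero at $i$ iff $\rho$ holds at $i$, and is
finite at $i$ iff $\rho$ holds at some $j\ge i$. Read in this way, $\zeta_\psi$ is
the definition of ``$\psi$ holds at $i$'' in every row of Table~\ref{tab:spec}. (In
the last row it says that $\neg\rho$ holds at no $j\geq i$.) So the rules of
$t_\psi$ say precisely that each $t^v_\psi$ is a countdown with zero set
$Z(\psi,v)$. By Lemma~\ref{lem:countdown}, this means $t_\psi^v=d_{Z(\psi,v)}$,
which proves $(*)$.

If $\Gamma_\varphi$ and $\tau_\varphi$ hold throughout, then all timers obey their
rules, so all are exact by $(*)$ and induction on the size of $\psi$. Here size is
the number of logical and temporal operators, with $\square$ counted twice so that
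$\neg\rho$ is smaller than $\square\rho$.

If all timers are exact, then all obey their rules by $(*)$. The remaining
constraints (E) then say that $\lozenge\rho$ holds at $i$ iff $\rho$ holds at $i$ or
$\lozenge\rho$ holds at $i+1$, and that $\square\rho$ holds at $i$ iff $\rho$ holds
at $i$ and $\square\rho$ holds at $i+1$. Both statements are true. \qed
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By definition, an infinite trace of the product is a timing of an infinite trace
$\pi$ of $\T(\Sem)$ that satisfies $\Gamma_{\neg\varphi}$ and $\tau_{\neg\varphi}$
throughout and has $t_{\neg\varphi}=0$ initially. By Lemma~\ref{lem:exact}, the
first condition says that it is the exact timing of $\pi$. The second then says
that $\pi\models\neg\varphi$. So the infinite traces of the product are the exact
timings of the counterexamples, one for each. \qed
\end{proof}

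\section{Other Variants}
\label{app:variants}

This appendix is not needed for Theorem~\ref{thm:main}. It treats the two variants
of Definition~\ref{def:system} proposed in remarks of~\cite{timers}.

\paragraph{Next and Until.}
The formula $\bigcirc\rho$ holds at $i$ if $\rho$ holds at $i+1$. The formula
$\chi\until\rho$ holds at $i$ if, for some $j\ge i$, $\rho$ holds at $j$ and $\chi$
holds at $i,\dots,j-1$. For these formulas, \cite{timers} uses the following
constraints in place of (A):
\begin{align*}
\psi=\bigcirc\rho:\quad & t_\psi=0\leftrightarrow t'_\rho=0;\\
\psi=\chi\until\rho:\quad & t_\psi=0\to t_\rho<\infty,\qquad
 t_\psi=0\leftrightarrow\bigl(t_\rho=0\vee(t_\chi=0\wedge t'_\psi=0)\bigr).
\end{align*}
We count these among the rules of $t_\psi$. To extend $(*)$, and with it
Lemma~\ref{lem:exact} and Theorem~\ref{thm:main}, it suffices to check that when
$t_\rho$ and $t_\chi$ are exact, these constraints hold iff each $t^v_\psi$ has zero
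set $Z(\psi,v)$.

For $\bigcirc$ this is the definition. For $\until$, the constraints concern only
the zero set of $t^v_\psi$, and $Z(\psi,v)$ satisfies them. Any two sets that
satisfy them agree at every $i$. If $t^v_\rho(i)=\infty$, then $i$ belongs to
neither. Otherwise we use induction on $n=t^v_\rho(i)$. If $n=0$, then $i$ belongs
to both. If $n>0$, then each set contains $i$ iff it contains $i+1$ and $\chi$ holds
at $i$, and the sets agree at $i+1$ because $t^v_\rho(i+1)=n-1$.

\paragraph{Deleting \textup{(P)}.}
Deleting a constraint loses no traces. So it suffices to turn an infinite trace of
the product without (P) into an infinite trace of the full product. Replace each
sequence $t^v_\psi$ by $d_Z$, where $Z$ is its own zero set. By
Lemma~\ref{lem:countdown}, (D) and (P) now hold and no zero has moved. Finite values
are unchanged by (D), so the constraints for $\bigcirc$ and $\until$, if present,
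still hold. The only other constraints that do more than test for zero are the
axioms (A) for $\lozenge\rho$ and $\square\rho$, which compare $t_\rho$ and
$t_{\neg\rho}$, respectively, with $\infty$. These timers already obeyed (P), since
(A) and (E) give
\begin{align*}
t_\rho=\infty\ &\Rightarrow\ t_{\lozenge\rho}\neq0\ \Rightarrow\
  t'_{\lozenge\rho}\ne0\ \Rightarrow\ t'_\rho=\infty,\\
t_{\neg\rho}=\infty\ &\Rightarrow\ t_{\square\rho}=0\ \Rightarrow\
  t'_{\square\rho}=0\ \Rightarrow\ t'_{\neg\rho}=\infty.
\end{align*}
By Lemma~\ref{lem:countdown} the replacement leaves them unchanged, so all
constraints hold. Hence the product without (P) also terminates if and only if
$\T(\Sem)\models\varphi$.

\end{document}
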